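# The minimum degree threshold for partitioning a graph into k-connected subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge3$. We prove that every graph of order $n$ and minimum degree $\delta\ge\sqrt{(k-1)n}+(k-3)/2$ has a vertex partition into at most $(n-k+1)/(\delta-k+2)$ sets, each inducing a $k$-connected subgraph. The additive term and the number of parts are best possible. Consequently, a conjecture of Borozan et al. is true for $k=3$ and false for every $k\ge4$. We also replace the constant $2123/180$ in their main theorem by the optimal constant $4/3$. For $\delta\ge20(k-1)^5$, we determine exactly the least order of a graph of minimum degree $\delta$ that has no such partition.

## 1. Introduction

Graphs are finite and simple. A graph is *$k$-connected* if it has more than $k$ vertices and stays connected after the deletion of any set of fewer than $k$ vertices. A *$k$-proper partition* of $G$ is a partition of $V(G)$ into sets that induce $k$-connected subgraphs. We write $n$ for the order of $G$ and $\delta$ for its minimum degree.

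### Previous results

Ferrara, Magnant and Wenger [2] proved that $\delta\ge2k\sqrt n$ forces a $k$-proper partition with at most $2kn/\delta$ parts. Borozan, Ferrara, Fujita, Furuya, Manoussakis, Narayanan and Stolee [1] proved that
$$\delta\ge\sqrt{c(k-1)n},\qquad c=\tfrac{2123}{180}\approx11.8,$$
forces one with at most $cn/\delta$ parts. They also state a variant with $c=193/30$ and a different bound on the number of parts. They proposed the following.

**Conjecture** [1]. *If $k\ge 2$ and $\delta\ge\sqrt{(k-1)n}$, then $G$ has a $k$-proper partition with at most $(n-k+1)/(\delta-k+2)$ parts.*

They proved the case $k=2$. That case has since been extended to degree sum and degree product conditions; see Furuya, Kashima and Ota [3], who record the general statement as a conjecture.

For $k\ge3$ we know of no improvement on [1]. Its proof uses Mader's theorem [4] that large average degree forces a $k$-connected subgraph. Inserting the recent bound [6] for that problem would lower the constants only by a few percent. In a related result, Nikiforov and Schelp [5] showed that if $\delta\ge\sqrt{2(k-1)n}$, then deleting at most $2(k-1)n/\delta$ suitable vertices leaves only $k$-connected components.

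### New results

**Theorem 1.** *Let $k\ge3$. If*
$$\delta\ge\sqrt{(k-1)n}+\frac{k-3}{2},$$
*then $G$ has a $k$-proper partition with at most $(n-k+1)/(\delta-k+2)$ parts. For every $n\ge5(k-1)$ there is a graph of order $n$ and minimum degree*
$$\left\lfloor\sqrt{(k-1)(n-k+1)}+\frac{k-3}{2}\right\rfloor$$
*that has no $k$-proper partition.*

**Theorem 2.** *Let $k\ge3$. If $\delta\ge\sqrt{\frac43(k-1)n}$, then $G$ has a $k$-proper partition with at most $(n-k+1)/(\delta-k+2)$ parts. No constant smaller than $4/3$ forces a $k$-proper partition for all $k$ and $n$.*

**Corollary 3.** *The conjecture is true for $k=3$. For each $k\ge4$ it has infinitely many counterexamples.*

As noted in [1], the bound on the number of parts is attained by the join of $K_{k-1}$ with disjoint copies of $K_{\delta-k+2}$.

Behind these results is a more precise theorem. Fix integers $k\ge3$ and $d\ge k-1$. Throughout the paper, write
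$$s=k-1,\qquad D=d+1=qs+t\quad(q\ge 1,\ 1\le t\le s),$$
$$n^*=q(D-s+t)+s,\qquad \beta=\frac{t(s-t)}s\le\frac s4 .$$
Direct calculation gives
$$n^*+s(q-1)=q(D+t),\qquad s(n^*-\beta)=D(D-s)+s^2. \tag{1}$$
Call a $k$-proper partition of a graph of order $n$ *good* if it has at most $(n-s)/(D-s)$ parts.

**Theorem 4.**

(a) *Every graph with $\delta\ge d$ and $n<n^*-2\beta$ has a good partition.*

(b) *If $q\ge20s^4$, every graph with $\delta\ge d$ and $n<n^*$ has a good partition.*

(c) *If $q\ge2$ or $t=s$, then for every $n\ge n^*$ there is a graph of order $n$ and minimum degree $d$ with no $k$-proper partition.*

Thus the least order of a graph with $\delta\ge d$ and no $k$-proper partition is exactly $n^*$ if $d\ge20(k-1)^5$, and also if $k-1$ divides $d+1$. For all other $d\ge2(k-1)$ we determine it to within $(k-1)/2$.

The proof cuts the graph repeatedly along small separators, as in [4, 5], and removes large $k$-connected sets first, as in [1]. The new ingredient is an accounting of the edges lost when a separator vertex is discarded from one side. No theorem of Mader type is used.

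We write $N[v]$ for the closed neighbourhood of $v$, $N(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. Vertex sets are identified with the subgraphs they induce.

## 2. The construction

*Proof of Theorem 4(c).* The construction refines the examples in [1, 2]. Take disjoint sets $X,U,C_1,\dots,C_q$ of total size $n$, with
$$|X|=t,\qquad |U|=s-t,\qquad |C_i|\ge D-s+t.$$
Choose $T_i'\subseteq T_i\subseteq C_i$ with $|T_i'|=t$ and $|T_i|=s$. Make $X$ a clique. Join all pairs in $C_i$ except the pairs inside $T_i'$. Join $U$ completely to every $C_i$, and join $X$ completely to every $T_i$.

Vertices of $X$ have degree $t-1+qs=d$. Vertices of $C_i$ have degree at least $d$. If $U\neq\emptyset$, then $q\ge2$, so vertices of $U$ have degree at least $2(D-s+t)\ge d$.

Suppose a $k$-connected set $H$ meets $X$. Since $|X\cup U|=s$, the set $H\setminus(X\cup U)$ is connected, so it lies in one $C_i$. Since $H\setminus T_i$ is also connected, $H\subseteq X\cup T_i$. A vertex of $T_i'$ has only $s$ neighbours in $X\cup T_i$, so $H$ avoids $T_i'$. Then $|H|\le s$, a contradiction. ∎

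## 3. The procedure

In Sections 3–5, $G=(V,E)$ has order $n$ and $\delta\ge d$, so $|N[v]|\ge D$ for every $v$.

A *cut* of a vertex set is a partition $(A,S,B)$ of it with $A,B\ne\emptyset$, $|S|\le s$ and $e(A,B)=0$. Its *sides* are $A$ and $B$, and its *separator* is $S$. A set with at least $k+1$ vertices and no cut is $k$-connected.

If $q=1$, Theorem 4(a) is immediate. Here $n<n^*=2D-s$, so $V$ has no cut. Also, $D\le n<D+t-2\beta$ excludes $t=1$, so $n\ge k+1$. Hence $\{V\}$ is a good partition. **In the rest of Sections 3–5 we assume $q\ge2$.**

The procedure maintains two sets $Z,F\subseteq V$ and a family of vertex sets called *pieces*. Each piece is *active* or *finished*. Initially $Z=F=\emptyset$, and the only piece is $V$, which is active.

The *interior* of a piece $Q$ is $I(Q)=Q\setminus Z$. The *live set* of an active piece is $L(Q)=Q\setminus F$. A finished piece keeps the live set it had just before it was finished. A *lost edge* of $Q$ is an edge from $I(Q)$ to $V\setminus Q$, and $\ell(Q)$ is the number of these edges.

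While there is an active piece, perform one step as follows.

If the live set of some active piece $Q$ has a cut $(A,S,B)$, choose one such piece and cut, and do one of the following.

* **Trim.** If one side, say $A$, is contained in $Z$, replace $Q$ by $Q\setminus A$.
* **Split.** If both sides meet $I(Q)$ and there are fewer than $q$ pieces in all, replace $Q$ by the two active pieces $Q\setminus A$ and $Q\setminus B$, and add $S$ to $Z$.
* **Abort.** If both sides meet $I(Q)$ and there are $q$ pieces, stop.

The split that raises the number of pieces to $q$, if it occurs, is called *critical*. A piece produced by the critical split is *thin* if its interior has fewer than $3s$ vertices. It remains thin when trimmed or finished. Put $b(Q)=\beta$ if $Q$ is thin, and $b(Q)=0$ otherwise. At most two pieces are thin.

If no live set of an active piece has a cut, **finish** one active piece $Q$ and add $L(Q)$ to $F$. The piece is chosen as follows.

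* **Rule 1.** If some active piece has at least $D+t$ vertices, choose a largest active piece.
* **Rule 2.** Otherwise, choose an active piece maximizing $|Q|+\ell(Q)/s+b(Q)$.

The procedure terminates, since there are at most $q-1$ splits and every trim shrinks a piece. At all times $F$ is the disjoint union of the live sets of the finished pieces, and none of these live sets has a cut.

The *line* of a piece is the sequence of its ancestors, starting with $V$, together with the trims and splits between them. Pieces, live sets and interiors can only shrink along a line.

For a vertex $z$, let $r(z)-1$ be the number of splits so far whose separator contained $z$. Thus $Z=\{z:r(z)\ge2\}$. Let $w(z)$ be the number of trims that removed $z$ from a piece, and put $W=\sum_zw(z)$.

**Lemma 5.** *Suppose there are $m$ pieces, of which $j$ are finished.*

(i) *The interiors are nonempty, partition $V\setminus Z$, and have no edges between them. Moreover, $I(Q)\subseteq L(Q)$, and*
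$$|Z|\le\sum_z(r(z)-1)\le s(m-1),\qquad |I(Q)|\ge D-s(m-1)\ge s+t.$$

(ii) *Suppose $z$ left the line of $Q$ at a step with cut $(A,S,B)$. Then all neighbours of $z$ in $L(Q)$ lie in $S$. If $z$ has a neighbour in $I(Q)$, that step was a trim.*

(iii) *Every active piece $Q$ satisfies $|Q\cap F|\le sj$.*

(iv) *A vertex $z\in Z\setminus F$ lies in exactly $r(z)-w(z)$ pieces and is incident with at most $s\,w(z)$ lost edges.*

*Proof.* (i) A split replaces one interior by the nonempty sets $A\setminus Z$ and $B\setminus Z$, which have no edges between them. No other step changes an interior. An interior vertex lies in only one piece, so it stays live there. There have been $m-1$ splits, which gives the bound on $|Z|$. Finally, $N[v]\subseteq I(Q)\cup Z$ for $v\in I(Q)$.

(ii) If $z\in A$, then $L(Q)\subseteq S\cup B$. If the step was a split, then $S\subseteq Z$.

(iii) The lines of $Q$ and a finished piece $Q'$ diverge at a split. The separator of that split contains $Q\cap L(Q')$.

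(iv) The vertex $z$ has always been live in every piece containing it. So the number of such pieces rises by one when $z$ is in the separator of a split, falls by one when $z$ is trimmed, and is otherwise unchanged. The last assertion follows from (ii). ∎

We *assign* each lost edge of $Q$ to the trim given by (ii). That trim is on the line of $Q$, and the edge runs between its removed side $A$ and its separator $S$. Since $e(A,S)\le s|A|$, we have
$$\sum_Q\ell(Q)\le sW, \tag{2}$$
and trimming a piece never increases $|Q|+\ell(Q)/s$.

For a finished piece $Q$, let $p(Q)$ be the number of splits made since it was finished. Put $p(Q)=0$ for an active piece. Define
$$h(Q)=|Q|-s\,p(Q),\qquad \mu(Q)=h(Q)+\frac{\ell(Q)}s,\qquad \nu(Q)=\mu(Q)+b(Q).$$
Thus Rule 2 maximizes $\nu$.

**Lemma 6.** *Suppose there are $m$ pieces.*

(i) *Every piece finished by Rule 1 has $h(Q)\ge D+t$. No split ever follows a use of Rule 2.*

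(ii) $\sum_Q\mu(Q)\le\sum_Qh(Q)+W\le n+s(m-1)$.

(iii) *Every piece has $\mu(Q)\ge D$. Consequently $m\le(n-s)/(D-s)$.*

*Proof.* (i) Consider the moment just before a piece $P$ is split along $(A,S,B)$, and suppose there are then $m'$ pieces. By Lemma 5(i), applied after the split, we can choose $s$ vertices in $A\setminus Z$ and $s$ vertices in $B\setminus Z$.

Consider the closed neighbourhoods of these $2s$ vertices. A vertex of $A\cup B$ lies in at most $s$ of them. So does a vertex of $Z\setminus P$, by Lemma 5(ii). A vertex of $S\cup(P\cap F)$ lies in at most $2s$, and other vertices lie in none. Since $P\cap F\subseteq Z$,
$$2D\le|P|+|S|+|P\cap F|+|Z\setminus P|\le|P|+s+|Z|\le|P|+sm'.$$

Now let $Q$ be finished, with $p=p(Q)\ge1$. The first split after $Q$ was finished had $m'=m-p$. The piece then split therefore had at least $2D-s(m-p)\ge D+t+sp$ vertices. That piece, or an ancestor of it, was active when $Q$ was chosen. Hence Rule 1 was used, and $|Q|\ge D+t+sp$. If instead $p(Q)=0$ and Rule 1 was used, then $h(Q)=|Q|\ge D+t$.

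(ii) A split of $P$ increases $\sum|Q|$ by $|S|+|P\cap F|\le s+sj$, where $j$ is the number of finished pieces. It also increases $\sum p(Q)$ by $j$. So it increases $\sum h(Q)+W$ by at most $s$. Other steps leave this quantity unchanged. The first inequality is (2).

(iii) If $p(Q)\ge1$, use (i). Otherwise, summing $|N[v]|$ over $s$ vertices of $I(Q)$ gives $sD\le s|Q|+\ell(Q)$. Now (ii) gives $mD\le n+s(m-1)$. ∎

**Lemma 7.** *If the critical split never occurs, the final live sets form a good partition.*

*Proof.* The procedure ends with $m\le q-1$ finished pieces. Each interior has at least $2s+t\ge k+1$ vertices, so each live set is $k$-connected. By Lemma 6(iii), it remains to show that $X=V\setminus F$ is empty.

Suppose it is not. We have $X\subseteq Z$, and no vertex of $X$ lies in a piece. Choose $x\in X$ with $r=r(x)\ge2$ as small as possible. By Lemma 5(ii), $x$ has at most $s$ neighbours in each live set, so $|X|\ge D-sm>s$. Lemma 5(i) now gives
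$$|Z|\le s(m-1)-|X|(r-2)\le s(m+1-r).$$
By Lemma 5(iv), $x$ has at most $sr$ neighbours outside $Z$. Hence $D\le|Z|+sr\le s(m+1)\le sq$, a contradiction. ∎

## 4. After the critical split

Assume in this section that the critical split occurs. After it, $Z$ and the interiors no longer change. By Lemma 6(iii), every $k$-proper partition with at most $q$ parts is good. Also,
$$|I(Q)|>2s\quad\text{if $Q$ is not thin}. \tag{3}$$
Indeed, such an interior either has at least $3s$ vertices or already existed when there were $q-1$ pieces.

Like Lemma 5, the next two lemmas do not depend on how the piece to be finished is chosen.

**Lemma 8.** *Suppose the procedure aborts at a piece $Q$ and a cut $(A,S,B)$, when $j$ pieces are finished. Then each side contains at least $t$ interior vertices, and*
$$\nu(Q)\ge D+t(q-j).$$

*Proof.* Put $I=I(Q)$. A vertex of $A\cap I$ has its closed neighbourhood in $((A\cup S)\cap I)\cup Z$. Hence $|(A\cup S)\cap I|\ge s+t$ and $|A\cap I|\ge t$. The same holds for $B$. Assume $|A\cap I|\le|B\cap I|$.

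Choose $t$ vertices of $A\cap I$. Choose also $s$ vertices of $(B\cup S)\cap I$, with as few as possible in $S$, say $\sigma$ of them. Then $\sigma\le s-t$.

If $Q$ is not thin, then $|B\cap I|\ge s$, so $\sigma=0$. This is clear if $|I|\ge3s$. Otherwise $I$ existed before the critical split, so $|N(I)|\le s(q-2)$ and $|B\cap I|\ge D-s(q-2)-s>s$. In all cases, therefore, $t\sigma\le s\,b(Q)$.

Summing the sizes of the closed neighbourhoods of the chosen vertices gives
$$\begin{aligned}
(s+t)D&\le\ell(Q)+(t+\sigma)|A|+s|B|+(s+t)(|S|+|Q\cap F|)\\
&=s\mu(Q)+t(|S|+|Q\cap F|)-(s-t-\sigma)|A|\\
&\le s\mu(Q)+ts(j+1)-(s-t-\sigma)t.
\end{aligned}$$
Since $D=qs+t$, this rearranges to $s\mu(Q)+t\sigma\ge sD+st(q-j)$. ∎

**Lemma 9.** *Suppose the procedure ends with $q$ finished pieces $Q_1,\dots,Q_q$, and $F\ne V$. Then there is a set $Y\subseteq V\setminus F$ of size $t$ with the following property. For each $i$, all of $Y$ leaves the line of $Q_i$ in a single step, and the separator $S_i$ of that step contains $N(Y)\cap L(Q_i)$.*

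*Proof.* Put $Y_0=V\setminus F$. This set avoids all the $Q_i$. Given a nonempty $Y_{i-1}\subseteq Y_0$, take the first step on the line of $Q_i$ that removes a vertex of $Y_{i-1}$. Let its cut be $(A_i,S_i,B_i)$, where $A_i$ is the removed side. Put $Y_i=Y_{i-1}\cap A_i\ne\emptyset$.

Just before that step, all of $Y_{i-1}$ was in the live set being cut. So $L(Q_i)\cup(Y_{i-1}\setminus Y_i)\subseteq S_i\cup B_i$, and every neighbour of $Y_q$ in this set lies in $S_i$. As $i$ varies, these sets cover $V\setminus Y_q$. Hence $|N(Y_q)|\le qs$ and $|Y_q|\ge D-qs=t$. Take any $t$-subset $Y$ of $Y_q$. ∎

**Proposition 10.** *Suppose that $n<n^*-\sum_Qb(Q)$, where the sum is over the $q$ pieces present after the critical split. Then the procedure does not abort, and it ends with $F=V$.*

*Proof.* By (1) and Lemma 6(ii), at every moment after the critical split we have
$$\sum_Q\nu(Q)\le\sum_Q\bigl(h(Q)+b(Q)\bigr)+W<q(D+t). \tag{4}$$

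**The procedure does not abort.** Suppose it aborts at $Q$ when $j\le q-1$ pieces are finished. By Lemma 8, $\nu(Q)\ge D+t(q-j)\ge D+t$.

Each finished piece $Q'$ has $\nu(Q')\ge D+t$. If Rule 1 was used, this follows from Lemma 6(i). If Rule 2 was used, then $Q'$ was finished after the critical split. Since then the line of $Q$ has undergone only trims, so $\nu(Q')\ge\nu(Q)$.

All other pieces have $\nu\ge D$. Thus $\sum\nu\ge qD+t(q-j)+tj$, contradicting (4).

**Every vertex is covered.** Suppose that $F\ne V$ at the end, and take $Y$ and the $S_i$ from Lemma 9. Every piece that ever occurs contains all of $Y$ or none of it. Write $I_i=I(Q_i)$.

Choose $J_i\subseteq I_i$ of size $s$, meeting $S_i$ in as few vertices as possible. Since $|I_i|\ge s+t$,
$$|J_i\cap S_i|\le\max\{0,\ |I_i\cap S_i|-t\}\le s-t. \tag{5}$$
By (3), $J_i\cap S_i=\emptyset$ unless $Q_i$ is thin. Hence $e(J_i,Y)\le s\,b(Q_i)$. Summing $|N[v]|$ over $J_i$ shows that every set $P\supseteq J_i$ satisfies
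$$D\le|P\setminus Y|+\frac1s\,e\bigl(J_i,V\setminus(P\cup Y)\bigr)+b(Q_i). \tag{6}$$
In particular,
$$\text{after the critical split, every active piece $P\supseteq Y$ has }\nu(P)\ge D+t. \tag{7}$$

Call an edge between $Y$ and $V\setminus Y$ *red* if, for some trim with removed side $A$ and separator $S$, the edge has one end in $A$ and the other in $A\cup S$. Assign each red edge to one such trim.

Consider an edge $yz$ that is not red, where $y\in Y$ and $z\notin Y$. Initially both ends lie in the live set of one active piece. A split preserves this property, because no edge joins its sides. A trim preserves it because $yz$ is not red. Since $y$ never enters $F$, the property persists until $z$ enters $F$, and this must eventually happen.

So $z\in L(Q_i)$ for some $i$, and when $Q_i$ was chosen, some active piece contained $Y$. Call every index $i$ arising in this way *special*. By Lemma 6(i) for Rule 1, and by Lemma 6(i) and (7) for Rule 2,
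$$\nu(Q_i)\ge D+t\quad\text{for every special }i. \tag{8}$$
If $i$ is special, the step at which $Y$ leaves the line of $Q_i$ is not a trim. Otherwise all edges between $Y$ and $L(Q_i)$ would be red.

Let $u$ be the number of special indices. We have $e(Y,V\setminus Y)\ge t(D-t)=qst$, while $e(Y,L(Q_i))\le st$ for each $i$. So there are at least $(q-u)st$ red edges.

Next define the *blue edges of $Q_i$*. If $i$ is special, they are all the lost edges of $Q_i$. Otherwise they are the lost edges from $J_i$ to $V\setminus(Q_i\cup Y)$. Let $a_i$ be their number. No blue edge has an end in $Y$; for special $i$ this follows from Lemma 5(ii). So no edge is both red and blue. Blue edges of different pieces are distinct, since a lost edge has exactly one end outside $Z$. Each blue edge, being lost, is already assigned to a trim.

We claim that a trim with removed side $A$ and separator $S$ is assigned at most $s|A|$ coloured edges.

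* If $A\cap Y=\emptyset$, all these edges run between $A$ and $S$, and the claim holds.
* Otherwise $Y\subseteq A$. The trim is assigned at most $t(|A|-t+s)$ red edges. If it is assigned a blue edge of $Q_i$, then it is the step at which $Y$ leaves the line of $Q_i$. Thus $S=S_i$, the index $i$ is not special, and the edge joins $A\setminus Y$ to $J_i\cap S$. By (5) and the disjointness of the interiors, these sets $J_i\cap S$ have total size at most $s-t$. The number of coloured edges is therefore at most
$$t(|A|-t+s)+(s-t)(|A|-t)=s|A|.$$

Summing over all trims gives $W\ge(q-u)t+\sum_ia_i/s$.

By (8), $h(Q_i)+a_i/s+b(Q_i)\ge D+t$ for special $i$. For other $i$ this quantity is at least $D$, by (6) if $p(Q_i)=0$ and by Lemma 6(i) otherwise. Hence
$$\sum_i\bigl(h(Q_i)+b(Q_i)\bigr)+W\ge qD+ut+(q-u)t,$$
contradicting (4). ∎

A final live set has no cut, but it could still be a clique on exactly $k$ vertices. The next lemma deals with this possibility.

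**Lemma 11.** *Suppose $n<n^*-2\beta$ and, just after the critical split, some interior has at most $k$ vertices. Then $G$ has a good partition.*

*Proof.* Work at that moment. Let the pieces be $Q_1,\dots,Q_q$, with interiors $I_1,\dots,I_q$, where $|I_1|\le k$. Let $j\le q-2$ pieces be finished. By (3), $Q_1$ is one of the two pieces just produced, and the live sets of finished pieces are $k$-connected.

Since $|I_1|\ge D-|Z|\ge s+t$, we have $t=1$, $|I_1|=k$ and $|Z|=s(q-1)$. Moreover, $I_1$ is a clique completely joined to $Z$. Lemma 5(ii) gives $Z\subseteq Q_1$, so the line of $Q_1$ contains no trim.

As $|Z|=s(q-1)$, the separator of each split consisted of $s$ vertices not previously in $Z$. These vertices are adjacent to $I_1$. So by Lemma 5(i), every split is on the line of $Q_1$.

Thus each $Q_i$ with $i\ge2$ arises by trims alone from a piece $P_i$ split off that line. The side of that split contained in $P_i$ avoids $Z\subseteq Q_1$, so it equals $I_i$. Also, $P_i$ had no lost edges. Using Lemma 5(iii), we obtain
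$$N[v]\subseteq P_i\quad(v\in I_i),\qquad |P_i|\ge D,\qquad |P_i\setminus I_i|\le s(j+1). \tag{9}$$
Finished pieces have $h\ge D+1$, and $|Q_1|=D$. So Lemma 6(ii) gives
$$n+s(q-1)\ge j(D+1)+D+\sum_{i\ge2,\ Q_i\text{ active}}|P_i|. \tag{10}$$

Suppose $I_i$ has a cut for some active $Q_i$ with $i\ge2$. By (9), each side has at least $D-s(j+2)\ge q-j-1$ vertices. A vertex on one side has no neighbour on the other, so $|P_i|\ge D+q-j-1$. Now (10) and (1) give $n\ge n^*-1\ge n^*-2\beta$, a contradiction. So none of these interiors has a cut.

The set $Z\setminus F$ contains the separator of the critical split, so it has at least two vertices. A $k$-clique together with one or more vertices completely joined to it is $k$-connected.

If $|I_i|\ge k+1$ for all active $Q_i$ with $i\ge2$, take as parts these interiors, the finished live sets, and $I_1\cup(Z\setminus F)$.

Otherwise some such $I_i$ is also a $k$-clique completely joined to $Z$. Then (9) gives $D\le k+s(j+1)$, so $j=q-2$ and only $Q_1$ and $Q_i$ are active. Divide $Z\setminus F$ into two nonempty sets, add one to $I_1$ and the other to $I_i$, and keep the finished live sets.

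In both cases we obtain a $k$-proper partition with $q$ parts. ∎

*Proof of Theorem 4(a).* By Lemmas 7 and 11, we may assume that the critical split occurs and that all interiors have at least $k+1$ vertices. Since $\sum b(Q)\le2\beta$, Proposition 10 shows that the final live sets partition $V$. They are $k$-connected, and there are $q$ of them. ∎

## 5. The exact threshold

*Proof of Theorem 4(b).* If $t=s$, then $\beta=0$ and (a) applies. So let $t\le s-1$. By Lemma 7 we may assume that the critical split occurs. If it produces no thin piece, Proposition 10 and (3) give a good partition.

Suppose, then, that it produces a thin piece $Q_1$ with interior $I_1$. We stop the procedure there, and $Z$ and $r$ refer to this moment. We will remove one $k$-connected set containing almost all of $Z$ and apply (a) to the components that remain.

**The set to be removed.** Each vertex of $I_1$ has more than $D-3s>s(q-3)$ neighbours in $Z$, and $|Z|\le s(q-1)$. So each is nonadjacent to fewer than $2s$ vertices of $Z$.

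Fix a $k$-set $J\subseteq I_1$. All but at most $2sk\le3s^2$ vertices of $Z$ are common neighbours of $J$. There are at least $k$ of these common neighbours, so together with $J$ they form a $k$-connected set. Extend it to a maximal $k$-connected set $C$.

A vertex outside $C$ has at most $s$ neighbours in $C$, since otherwise it could be added. So $G'=G-C$ has all degrees at least $d-s$. Since $|C|>s(q-3)-3s^2$ and $t\le s-1$, the order $n'$ of $G'$ satisfies
$$n'<q(D-s)-q+4s+3s^2<q(D-s)-0.9q. \tag{11}$$

**Few splits follow the first finishing step.** Each neighbour of $I_1$ entered $Z$ at a split on the line of $Q_1$, by Lemma 5(i). There are more than $s(q-3)$ such neighbours. Hence at most one of the $q-1$ splits is off that line.

Let $p$ be the number of splits after the first finishing step, with $p=0$ if there was no such step. Suppose $p\ge1$, and let $Q'$ be the first finished piece. By Lemma 6 and (1), $\mu(Q')<D+qt$. Therefore
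$$|Q'|<D+qt+sp\le3qs.$$
Since $Q'$ was chosen by Rule 1, the ancestor of $Q_1$ at that time also had at most $3qs$ vertices.

This ancestor contains the disjoint sides removed from the line of $Q_1$ in at least $p-1$ later splits. By Lemma 5(i), a side of the split that raises the number of pieces to $m$ has more than $s(q-m+1)$ vertices. Thus $s(1+\dots+(p-1))\le3qs$. In all cases,
$$p\le\sqrt{6q}+1.$$

**The graph $G'$ has many components.** Let $\tau$ be the moment just before the first finishing step, or the present moment if there was none. At time $\tau$ there are $q-p$ pieces, and $F=\emptyset$.

Up to time $\tau$, the set $C$ stays inside the piece on the line of $Q_1$. Indeed, $C$ cannot meet both sides of a cut, and its subset $J$ meets the retained side because $|J|>s$. So the other $q-p-1$ interiors at time $\tau$ avoid $C$.

By Lemma 5(iv), a vertex $z$ that belongs to $Z$ at time $\tau$ has neighbours in at most $s\,r(z)$ of these interiors. Furthermore,
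$$\sum_{z\in Z\setminus C}r(z)\le2|Z\setminus C|+\sum_{z\in Z}(r(z)-2)\le6s^2+2s\le7s^2.$$
So all but at most $7s^3$ of these interiors have all their outside neighbours in $C$. Each such interior is a union of components of $G'$. Since $q\ge20s^4$, the number $c$ of components of $G'$ satisfies
$$c\ge q-p-1-7s^3\ge q-\sqrt{6q}-8s^3\ge q-\frac{0.7q}{s}. \tag{12}$$

**Partitioning $G'$.** Each component has at least $D-s$ vertices. By (11) and (12), each therefore has at most
$$(q-c+1)(D-s)\le(q-2)(D-s)\le\frac{(D-s)(D-2s)}s$$
vertices. By (1) and $\beta\le s/4$, part (a) applies to each component with $d-s$ in place of $d$. The total number of parts obtained is at most
$$\frac{n'-cs}{D-2s}<\frac{q(D-2s)-0.2q}{D-2s}<q.$$
Adding $C$ gives a $k$-proper partition with at most $q$ parts, which is good. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

*Proof of Theorem 1.* Take $d=\delta$. From $\delta^2\ge sn>s\delta$ we get $d>s$. The hypothesis says that $D-s/2\ge\sqrt{sn}$. By (1),
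$$sn\le D(D-s)+\frac{s^2}4<D(D-s)+s^2-t(s-t)=s(n^*-2\beta).$$
So Theorem 4(a) applies.

For the second assertion, take $d=\lfloor\sqrt{s(n-s)}+s/2-1\rfloor$. Since $n\ge5s$, we have $d\ge2s$, so $q\ge2$. By (1), $sn^*\le(D-s/2)^2+s^2\le sn$. So Theorem 4(c) applies. ∎

*Proof of Theorem 2.* Take $d=\delta$; again $d>s$, so $n\ge k+1$. If $V$ has no cut, then $\{V\}$ is a good partition. So assume that $V$ has a cut. Then
$$2D-s\le n\le\frac{3d^2}{4s}<\frac{3D^2}{4s}.$$
This gives $(3D-2s)(D-2s)>0$, so $D>2s$ and $q\ge2$. By (1),
$$s(n^*-\beta)=\tfrac34D^2+(D/2-s)^2. \tag{13}$$
If $q\ge3$, then $(D/2-s)^2\ge s^2/4\ge s\beta$. Hence $n<n^*-2\beta$, and Theorem 4(a) applies.

Now let $q=2$. By (13), $n<n^*-\beta$. Also $t\ge2$, since $t=1$ would give $n\le3s<2D-s$.

The first step of the procedure is the critical split. It produces pieces $P_1,P_2$ with no lost edges, where $|P_1|\ge|P_2|\ge D$. Both interiors have at least $s+t\ge k+1$ vertices. From $|P_1|+|P_2|\le n+s<2D+2t-\beta$ we get
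$$|P_1|<D+2t-\beta,\qquad |P_2|<D+t.$$
Continue the procedure, but ignore Rules 1 and 2 and finish the descendant of $P_1$ first. Lemmas 8 and 9 still apply.

An abort at the descendant $Q$ of $P_1$ would give $|P_1|\ge\mu(Q)\ge D+2t-\beta$, by Lemma 8 with $j=0$. This is impossible.

Each vertex of $I(P_2)$ is nonadjacent to fewer than $t$ other vertices of $P_2$. By the first assertion of Lemma 8, this excludes an abort at the descendant of $P_2$. It also excludes $F\ne V$ at the end. For in that case Lemma 9 gives a $t$-set $Y\subseteq Z\subseteq P_2$ with at most $s$ neighbours in $I(P_2)$, whereas $|I(P_2)|>s$.

So the two final live sets form a $k$-proper partition. It is good because $n\ge2D-s$.

Finally, Theorem 4(c) with $q=1$ and $t=s$ gives a graph with $n=3s$, $\delta=2s-1$ and no $k$-proper partition. For these graphs, $\delta^2/(sn)\to4/3$ as $s\to\infty$. ∎

*Proof of Corollary 3.* For $k=3$, the first assertion of Theorem 1 is the conjecture.

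For $k\ge4$, apply Theorem 4(c) with $t=s$ and any $q\ge2$. It gives a graph with no $k$-proper partition, with $\delta=(q+1)s-1$ and $n=s(q^2+q+1)$. Since $s\ge3$,
$$\delta^2-sn=qs^2-2(q+1)s+1>0.$$
So the graph satisfies the hypothesis of the conjecture. For example, $k=4$ and $q=2$ give a counterexample with $21$ vertices and minimum degree $8$. ∎
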